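\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[boxruled,linesnumbered,lined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\NN}{\mathcal{N}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\DFS}{\textsc{Dfs}}
\newcommand{\Push}{\textsc{Push}}
\newcommand{\Pop}{\textsc{Pop}}
\newcommand{\Room}{\textsc{Make-Room}}
\newcommand{\Restore}{\textsc{Restore}}

\title{A Simple Linear-Time Algorithm for Depth First Search\\ with $O(n)$ Bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choudhari, Gupta and Sharma (2018) showed that a depth-first search (\DFS) of a graph with $n$ vertices and $m$ edges can be performed with $O(n)$ bits of working space in $O(m+n\log^* n)$ time with high probability. We give a short, self-contained proof of a stronger statement: $O(n)$ bits suffice for a deterministic \DFS{} in $O(m+n)$ time. The algorithm is the textbook one with a compressed stack. It uses bit arrays and bit strings that are read from left to right, and it needs no hashing, no succinct dictionaries and no classification of vertices by degree.
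\end{abstract}

\section{Introduction}

A space-efficient algorithm tries to match the running time of a classical algorithm while using much less memory. Depth-first search is a basic test case. One bit per vertex records which vertices have been visited, but the stack can occupy $\Theta(n\log n)$ bits. The question is how much time it costs to shrink the stack to $O(n)$ bits. We show that it costs a constant factor.

\subsection{Model of Computation: Register Input Model}

We use the model of Frederickson \cite{Fre}, as in \cite{CGS}. The input is read-only, the output is write-only, and only the random-access working memory counts as space. Words have $\Theta(\log n)$ bits, and the usual arithmetic and bitwise operations on words take constant time.

The graph may be directed or undirected. It has vertices $1,\dots,n$ and no parallel edges. For each vertex $v$ we have constant-time access to its (out-)degree $\deg(v)$ and to its array of (out-)neighbors $\NN(v)[0],\dots,\NN(v)[\deg(v)-1]$. No cross pointers between these arrays are assumed. The task is to output the edges of a \DFS{} forest as they are found.

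\subsection{DFS Problem}

Asano et al.\ \cite{Asano} performed \DFS{} with $O(n)$ bits in $O(m\log n)$ time. Elmasry, Hagerup and Kammer \cite{EHK} obtained $O((m+n)\log\log n)$ time with $O(n)$ bits, and linear time with $O(n\log\log n)$ bits. Linear time is also possible with $O(m+n)$ bits \cite{BCRS,KKL} and with $O(n\log\log(4+m/n))$ bits \cite{Hag}.

With $O(n)$ bits, Hagerup \cite{Hag} reached $O(n+m\log^* n)$ time deterministically.\footnote{This is the bound in the preprint, and the one quoted as the state of the art in \cite{EKM}. As we recall it, the journal version sharpens it to $O(n+m+\min\{n,m\}\log^* n)$.} The main theorem of Choudhari, Gupta and Sharma \cite{CGS} gives a randomized algorithm that takes $O(m+n\log^* n)$ time with high probability. We know of no earlier algorithm that takes linear time and $O(n)$ bits on all graphs. We prove the following, which contains the theorem of \cite{CGS}.

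\begin{theorem}\label{thm:main}
There is a deterministic algorithm that performs a \DFS{} of a given directed or undirected graph in $O(m+n)$ worst-case time using $O(n)$ bits of space.
\end{theorem}

\section{Overview}

Algorithm~\ref{alg:dfs} is the usual non-recursive \DFS. It keeps a current vertex $v$, a position $p$ in $\NN(v)$, and a stack $\SSS$. An \emph{entry} $(v,p)$ of $\SSS$ stands for the tree edge from $v$ to $\NN(v)[p]$. Initially no vertex is marked and $\SSS$ is empty.

\begin{algorithm}[ht]
\caption{\DFS}\label{alg:dfs}
\For{$u\gets 1$ \KwTo $n$}{
  \If{$u$ is unmarked}{
    mark $u$; $(v,p)\gets(u,0)$\;
    \While{$p<\deg(v)$ or $\SSS$ is not empty}{
      \uIf{$p=\deg(v)$}{$(v,p)\gets\Pop()$; $p\gets p+1$\;}
      \uElseIf{$\NN(v)[p]$ is marked}{$p\gets p+1$\;}
      \Else{
        $w\gets\NN(v)[p]$; mark $w$; output the edge $(v,w)$\;
        $\Push(v,p)$; $(v,p)\gets(w,0)$\;
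      }
    }
  }
}
\end{algorithm}

The algorithm makes fewer than $n$ pushes and fewer than $n$ pops. Apart from the stack, it takes $O(m+n)$ time and $O(n)$ bits. We run it unchanged, so all that remains is to implement $\SSS$.

\subsection{Previous Approaches}

Asano et al.\ \cite{Asano} forget stack entries and restore them later by walking forward along the path that the stack describes. Elmasry et al.\ \cite{EHK} speed up this walk by storing two things for each vertex: the segment of the stack that contains it, and the group of positions in its adjacency array that contains its successor. Hagerup \cite{Hag} lets the stored information become coarser with distance from the top of the stack. Choudhari et al.\ \cite{CGS} keep such information in $\log^* n$ levels of succinct hash tables, with further tables for a hierarchy of high-degree vertices.

We reuse the forward walk, the groups and the coarsening. A hierarchy of blocks that are rebuilt on demand also appears in the compressed stack of Barba et al.\ \cite{Barba}. Bounding the total length of adjacency positions by concavity is standard too (see \cite{EHK,Hag}).

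\subsection{Our Approach}

The earlier algorithms index their information by vertex and keep it accessible in constant time. We avoid this. Let $d$ be roughly the average degree, so that our time budget is $O(dn)$. The top $O(n/d)$ entries of the stack fit in $O(n)$ bits with their \emph{exact} positions. Approximate information is therefore needed only for blocks of at least $n/d$ entries, and such blocks will be stored or restored only $O(d)$ times in all. \emph{Each time, we can afford a pass over all $n$ vertices.} So a block can be kept as a plain bit string, and its vertex set can be expanded into a bit array when it is needed.

Concretely, for $k=2,4,\dots,d$ we keep at most four blocks of $n/k$ entries, with the smaller blocks nearer the top. In these blocks, positions are rounded down to multiples of about $d/k$. Such a block takes $O((n/k)\log k)$ bits and can be restored in $O(n+dn/k^2)$ time, which is needed $O(k)$ times. Summing over $k$ gives $O(n)$ bits and $O(dn)$ time. All vertices of a block use the same rounding, and a vertex of high degree simply gets a longer codeword.

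\section{Preliminaries}

Logarithms are to base $2$. By pretending that there are extra isolated vertices, we may assume that $n\ge2$ is a power of two. Let $d\ge1$ be the least power of two with
\[
\sum_v\deg(v)\le dn .
\]
Then $d\le n$ and $dn=O(m+n)$.

We store integers in the $\gamma$-code of Elias \cite{Elias}. The codeword of $x\in\{0,\dots,n\}$ consists of $\lfloor\log(x+1)\rfloor$ zeros followed by $x+1$ in binary. A sequence is stored by concatenating its codewords.

\begin{lemma}\label{lem:code}
A sequence of at most $t$ integers from $\{0,\dots,n\}$ with sum at most $tA$ occupies at most $t(1+2\log(1+A))$ bits. It can be written and read from left to right in $O(1)$ time per integer, given one fixed table of $O(n)$ bits that is built in $O(n)$ time.
\end{lemma}

\begin{proof}
Pad the sequence with zeros to length $t$. The codeword of $x$ has at most $1+2\log(1+x)$ bits, and this function is increasing and concave, which gives the length bound. Writing or reading a codeword takes a few shifts once we know the position of the leading $1$ in a string of $O(\log n)$ bits. That position is found by $O(1)$ lookups in a table of the answers for all strings of $\lceil\frac12\log n\rceil$ bits. The table has $O(\sqrt n)$ words.
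\end{proof}

\section{Information in a Block}

A \emph{block} of size $s$ is a sequence $(v_1,p_1),\dots,(v_s,p_s)$ of entries that are consecutive on $\SSS$ at some moment, listed from bottom to top. We write $w_j=\NN(v_j)[p_j]$. The next lemma is all we need to know about \DFS.

\begin{lemma}\label{lem:path}
In every block,
\begin{enumerate}
\item[(i)] $w_j=v_{j+1}$ for $j<s$, and the vertices $v_1,w_1,\dots,w_s$ are distinct;
\item[(ii)] $\NN(v_j)[q]\notin\{w_j,\dots,w_s\}$ for all $j$ and all $q<p_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever $(v_j,p_j)$ is the top entry at the start of an iteration of the while loop, the current vertex is $w_j$. So the entry pushed directly above it has first component $w_j$. The vertex $w_j$ is marked in the iteration that pushes $(v_j,p_j)$. Hence $v_1,w_1,\dots,w_s$ were marked in this order, which proves (i).

Just before $w_j$ was marked, all of $w_j,\dots,w_s$ were unmarked. At that moment $\NN(v_j)[q]$ was marked for every $q<p_j$, because the algorithm moves past a position only when the vertex there is marked. This proves (ii).
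\end{proof}

\begin{definition}
For an integer $g\ge1$, the \emph{$g$-record} of a block consists of
\begin{enumerate}
\item[(a)] the vertex $v_1$;
\item[(b)] the \emph{group numbers} $\lfloor p_1/g\rfloor,\dots,\lfloor p_s/g\rfloor$;
\item[(c)] only if $g>1$, the set $\{w_1,\dots,w_s\}$, given by its \emph{gaps}: its least element, followed by the differences between consecutive elements in increasing order.
\end{enumerate}
Parts (b) and (c) are stored in the $\gamma$-code.
\end{definition}

To \emph{write} a record is to produce it from the entries of the block, received one at a time from bottom to top. To \emph{read} it is to report the entries one at a time in that order. The values $s$ and $g$ will always be known.

\begin{lemma}\label{lem:record}
The $g$-record of a block of size $s$ can be written, and can be read, in $O(s)$ time if $g=1$ and in $O(n+sg)$ time if $g>1$. Each task needs $n+O(\log n)$ bits of scratch space.
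\end{lemma}

\begin{proof}
Let $g=1$. Writing is immediate. Part (b) lists the positions $p_j$ themselves, so we read the block by starting at $v_1$ and using $v_{j+1}=\NN(v_j)[p_j]$.

Let $g>1$. To write, clear an array of $n$ bits. As the entries arrive, produce (a) and (b) and set the bit of each $w_j$. Then one pass over the array produces (c).

To read, first expand (c) into an array of $n$ bits that represents the set $X=\{w_1,\dots,w_s\}$. This takes $O(n)$ time. Then, for $j=1,\dots,s$, suppose that we know $v_j$ and that $X=\{w_j,\dots,w_s\}$. Scan $\NN(v_j)$ from position $g\lfloor p_j/g\rfloor$ until a member of $X$ is found. By Lemma~\ref{lem:path}(ii), the scan stops exactly at position $p_j$, so it takes at most $g$ steps. Report $(v_j,p_j)$ and remove $w_j$ from $X$. By Lemma~\ref{lem:path}(i), if $j<s$ we now know $v_{j+1}=w_j$ and have $X=\{w_{j+1},\dots,w_s\}$.
\end{proof}

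\section{Our Algorithm}

Let $r=1+\log d$. Let $b$ be the smaller of $n/d$ and the least power of two that is at least $\log n$. Define
\[
s_0=1,\qquad s_1=b,\qquad\text{and}\qquad g_i=2^{i-1},\quad s_{i+1}=g_i\,n/d\qquad(1\le i\le r).
\]
Then $s_0\le s_1\le\dots\le s_{r+1}=n$ are powers of two, so each divides the next.

We cut $\SSS$ into \emph{levels} $\SSS_0,\dots,\SSS_r$, possibly empty, and maintain the following invariant.
\begin{quote}
From bottom to top, $\SSS$ is the concatenation of $\SSS_r,\dots,\SSS_1,\SSS_0$. Level $\SSS_i$ is a sequence of blocks of size $s_i$ and has at most $2s_{i+1}$ entries. Level $\SSS_0$ is a plain array of entries. For $i\ge1$, each block of $\SSS_i$ is stored as its $g_i$-record.
\end{quote}
We call $\SSS_i$ \emph{full} if it has $2s_{i+1}$ entries. The levels look as follows.
\begin{center}
\begin{tabular}{l|c|c|l}
level & block size & number of blocks & stored as\\ \hline
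$\SSS_0$ & $1$ & $\le 2b=O(\log n)$ & plain entries\\
$\SSS_1$ & $b$ & $\le 2n/(db)\le 2n/\log n$ & $1$-records\\
$\SSS_i$, $2\le i\le r$ & $s_{i+1}/2$ & $\le4$ & $g_i$-records
\end{tabular}
\end{center}
Each level has a fixed region of memory, whose size is determined in Section~\ref{sec:space}. Its records lie there one after another, and an array lists where they start. We also keep the number of entries of each level and of $\SSS$.

\section{Push, Pop and Restore Procedures}

$\Push(v,p)$ calls $\Room(0)$ and then appends $(v,p)$ to $\SSS_0$. $\Pop()$ calls $\Restore(0)$ and then removes and returns the top entry of $\SSS_0$.

\begin{algorithm}[ht]
\caption{$\Room(i)$}
\If{$\SSS_i$ is full}{
  $\Room(i+1)$\;
  move the bottom $s_{i+1}$ entries of $\SSS_i$ to the top of $\SSS_{i+1}$, as one block\;
}
\end{algorithm}

\begin{algorithm}[ht]
\caption{$\Restore(i)$}
\If{$\SSS_i$ is empty}{
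  $\Restore(i+1)$\;
  move the top block of $\SSS_{i+1}$ to $\SSS_i$, as $s_{i+1}/s_i$ blocks\;
}
\end{algorithm}

We call either kind of move an \emph{$i$-transfer}. It is carried out by reading the old records from bottom to top and handing each entry, as soon as it is reported, to the writer of the appropriate new record (Lemma~\ref{lem:record}). Entries of $\SSS_0$ are accessed directly. The old records are then discarded. In $\Room(i)$, the remaining half of $\SSS_i$ is shifted to the start of its region. This takes $O(s_{i+1})$ time, as that half occupies $O(s_{i+1})$ words.

\section{Analysis}

\subsection{Correctness of our Algorithm}

\begin{lemma}\label{lem:correct}
For $0\le i\le r$, $\Room(i)$ ends with $\SSS_i$ not full. If some level $\SSS_j$ with $j\ge i$ is nonempty, then $\Restore(i)$ ends with $\SSS_i$ nonempty. Both calls preserve $\SSS$ and the invariant.
\end{lemma}

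\begin{proof}
We use downward induction on $i$. For $i=r$ neither procedure does anything: $\SSS_r$ is never full because $|\SSS|<n=s_{r+1}$, and in $\Restore(r)$ it is nonempty by assumption.

Let $i<r$, and suppose that the test in the first line succeeds. By induction, the recursive call leaves $\SSS_{i+1}$ with room for another block (in $\Room$) or with at least one block (in $\Restore$). The transfer then moves the boundary between $\SSS_{i+1}$ and $\SSS_i$, and by Lemma~\ref{lem:record} it changes no entry. Afterwards $\SSS_i$ has $s_{i+1}$ entries, so it is neither full nor empty.
\end{proof}

Algorithm~\ref{alg:dfs} pops only from a nonempty stack. So $\Push$ and $\Pop$ behave as on an ordinary stack, and the output is the \DFS{} forest of Algorithm~\ref{alg:dfs}.

\subsection{Space taken by our Algorithm}\label{sec:space}

We first count the codewords. Fix a level $i\ge1$, and put $s=s_{i+1}$ and $k=n/s=d/g_i$.
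\begin{itemize}
\item The level has at most $2s$ group numbers. Its entries belong to distinct vertices by Lemma~\ref{lem:path}(i), so these numbers sum to at most $\sum_v\deg(v)/g_i\le dn/g_i=sk^2$.
\item The level has at most $2s$ gaps. Gaps occur only if $i\ge2$, and then there are at most four records. The gaps of one record sum to at most $n$, so all of them sum to at most $4n=4sk$.
\end{itemize}
By Lemma~\ref{lem:code} with $t=4s$ and $A=2k^2$, the codewords of the level occupy at most
\[
4s\bigl(1+2\log(4k^2)\bigr)=4n\cdot\frac{5+4\log k}{k}
\]
bits. We reserve this much for them. Different levels have different values $k\in\{1,2,4,\dots,d\}$, so the total is at most $4n\sum_{j\ge0}(5+4j)2^{-j}=O(n)$ bits.

In addition, each block needs $O(1)$ words, for its first vertex and starting address or, in $\SSS_0$, for the entry itself. The levels have room for $O(n/\log n)$ blocks in all, so this is $O(n)$ bits. A recursive call finishes before its caller's transfer begins. Hence at most one reader and one writer are active at a time, and they use $2n+O(\log n)$ bits. The counters and the recursion take $O(\log^2 n)$ bits, and the marks and the table take $O(n)$ bits. The total space is $O(n)$ bits.

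\subsection{Running Time}

\begin{lemma}\label{lem:count}
For $0\le i<r$, the number $T_i$ of $i$-transfers is at most $2n/s_{i+1}$.
\end{lemma}

\begin{proof}
Regard the addition or removal of an entry by $\Push$ or $\Pop$ as a $(-1)$-transfer, so that $T_{-1}\le 2n=2n/s_0$. Apart from $i$-transfers, only $(i-1)$-transfers change the number of entries in $\SSS_i$, and each changes it by $s_i$. This number is $s_{i+1}$ just after an $i$-transfer, and it is $0$ or $2s_{i+1}$ just before one. So at least $s_{i+1}/s_i$ many $(i-1)$-transfers occur between consecutive $i$-transfers. At least as many occur before the first $i$-transfer, since $\SSS_i$ starts empty and must become full before any entry reaches $\SSS_{i+1}$. Thus $T_i\le T_{i-1}\,s_i/s_{i+1}$, and the lemma follows by induction.
\end{proof}

A $0$-transfer handles $b$ plain entries and one $1$-record, so it takes $O(b)$ time. By Lemma~\ref{lem:count}, all $0$-transfers together take $O(n)$ time.

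Now let $1\le i<r$. In $\SSS_{i+1}$, an $i$-transfer reads or writes one $2g_i$-record of $s_{i+1}$ entries. In $\SSS_i$ it handles the same entries, either as $1$-records (if $i=1$) or as two $g_i$-records (if $i\ge2$). By Lemma~\ref{lem:record}, it takes $O(n+s_{i+1}g_i)=O(n+g_i^2\,n/d)$ time. By Lemma~\ref{lem:count}, there are at most $2n/s_{i+1}=2d/g_i$ such transfers. Since $g_i$ runs through $1,2,4,\dots,d/2$, the total time is
\[
\sum_{i=1}^{r-1}\frac{2d}{g_i}\cdot O\Bigl(n+\frac{g_i^2\,n}{d}\Bigr)
=O\Bigl(dn\sum_{i=1}^{r-1}\frac1{g_i}+n\sum_{i=1}^{r-1}g_i\Bigr)=O(dn)=O(m+n).
\]

A call of $\Room$ or $\Restore$ that makes no transfer takes $O(1)$ time, which we charge to its caller. Computing the parameters and initializing the memory take $O(n)$ time, and the rest of Algorithm~\ref{alg:dfs} takes $O(m+n)$ time. This proves Theorem~\ref{thm:main}. \qed

\end{document}
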